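\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fisher-KPP fronts with long-range competition]{Sharp position of the front for the nonlocal Fisher-KPP equation with long-range competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the front of the nonlocal Fisher-KPP equation when the competition kernel decays like $|x|^{-r}$ with $1<r\leq3$. In this range, Bramson's correction fails, and only the order of magnitude of the delay behind $2t$ was known. For kernels that are positive definite, or sufficiently concentrated, we find the exact constant for every $r$. When $r>2$, we find the position of every level set up to a bounded error. For $2<r<3$ it is $2t-\Theta t^\beta-(1-\beta/2)\log t$, with $\beta=(3-r)/(1+r)$ and $\Theta$ explicit. For an arbitrary kernel with the same tail, we show that the delay is, to leading order, at least as large. The proof has parallels with the strategy of Gu and Henderson for a nonlocal model from directed polymers.
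\end{abstract}

\maketitle

\section{Introduction}

Our subject is the invasion front of the nonlocal Fisher-KPP equation
\be\label{e.main}
\begin{cases}
u_t=u_{xx}+u(1-\phi*u)\qquad&\text{in }(0,\infty)\times\R,\\
u=u_0&\text{on }\{0\}\times\R.
\end{cases}
\ee
Throughout, the kernel $\phi$ is continuous, even, and nonnegative, with $\phi(0)>0$ and $\int\phi\,dx=1$. It has an algebraic tail: for some $A>0$ and $r\in(1,3]$,
\be\label{e.tail}
\phi(x)=(r-1)A|x|^{-r}\big(1+O(|x|^{-1/2})\big)\qquad\text{as }|x|\to\infty.
\ee
The initial datum $0\leq u_0\in L^\infty(\R)$ is nontrivial and vanishes on $(0,\infty)$. Up to a translation, this includes both compactly supported and step-like data. The solution is classical and positive for $t>0$, but \eqref{e.main} has no comparison principle.

\subsubsection*{The delay of the front}
For the local equation, the front is at $2t-\frac32\log t+O(1)$, by the work of Bramson \cite{Bramson}. For \eqref{e.main}, steady states and traveling waves were studied by Berestycki, Nadin, Perthame, and Ryzhik \cite{BNPR}, and Hamel and Ryzhik \cite{HR} proved that solutions are bounded and spread at speed $2$. Penington \cite{Penington} discovered that the next term depends on the tail of $\phi$: for slowly decaying kernels, the delay is $t^{\beta+o(1)}$. Bouin, Henderson, and Ryzhik \cite{BHR} showed that Bramson's expansion persists when $r>3$. They also placed the delay between two multiples of $\log t$ when $r=3$, and between two multiples of $t^\beta$, with $\beta=(3-r)/(1+r)$, when $r<3$.

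This leaves the problem of finding the actual delay when $r\leq3$. Bouin and Henderson \cite{BH} identified its leading coefficient for a local model, in which $\phi*u$ is replaced by a negative power of $\log(1/u)$ and the comparison principle is available. For \eqref{e.main} itself, to our knowledge, it has remained open whether the delay divided by $t^\beta$, or by $\log t$, converges at all. There are two obstacles. The constant depends on the density of the population far behind the front, which was known only up to a multiplicative factor. Moreover, the front acts on itself in an order-reversing way: the further it has advanced, the stronger is the competition ahead of it.

\subsubsection*{The connection to a model from directed polymers}
Gu and Henderson \cite{GH} studied the equation
\[
g_t=\tfrac12\Delta g+g\big(\langle R*g,g\rangle-R*g\big),
\]
with $R$ positive definite. They contrast it with \eqref{e.main}, because its behavior is determined by the nonlinearity, while the speed in \eqref{e.main} is given by linearization. When $r\leq3$, however, the {\em delay} in \eqref{e.main} is determined by the nonlinearity, and their approach becomes relevant.

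Two parts of it have parallels in our proof. The first is the energy method of \cite[Section 2]{GH}. There the quadratic form of the kernel is used together with the Dirichlet energy, so that dissipation is available whether the solution is flat or steep, and the local-in-time Harnack inequality of \cite{BHRtoads,BHR} relates the solution to its convolution. The second is the scheme of \cite[Sections 3 and 4]{GH}, in which the front and the nonlocal term are identified together. Barriers in a moving frame convert bounds on the nonlocal term into bounds on the front, and the mass behind the front converts them back. In \cite{GH} that mass is prescribed. Here we must compute it.

\subsubsection*{Rough description of the results}
We prove the following.
\begin{enumerate}[(1)]
\item For positive definite kernels, and for concentrated ones, the delay has an explicit leading term for every $r\in(1,3]$. For $r>2$ it is determined up to $O(1)$.
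\item For the same kernels, $u$ converges to $1$ behind the front.
\item For every kernel satisfying \eqref{e.tail}, the delay is at least as large as in (1), to leading order.
\end{enumerate}

\subsection{Main results}

Fix $\ell_0\in(0,1]$ and $c_0>0$ such that $\phi\geq c_0/\ell_0$ on $[-\ell_0,\ell_0]$, and set $M=9/c_0$. The first two theorems assume that
\be\label{e.coercive}
k^2+M^2\hat\phi(k)>0\qquad\text{for all }k\in\R,
\ee
where $\hat\phi(k)=\int e^{-ikx}\phi(x)dx$. This holds whenever $\hat\phi\geq0$. Examples are the kernels that are convex on $(0,\infty)$, and the multiples of $(1+x^2)^{-r/2}$. It also holds for $\lambda^{-1}\phi(\cdot/\lambda)$, with $\phi$ arbitrary and $\lambda$ small, since $c_0$ is unchanged by this scaling.

\subsubsection{The position of the front}
Let $\beta=(3-r)/(1+r)$. For $r<3$, define
\be\label{e.Theta}
\Theta=\frac{A^{2/(1+r)}}{\beta}\Big(\frac{I}{r-1}\Big)^{1-\beta},
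\qquad\text{where } I=\int_\R(1+s^2)^{-\frac r{r-1}}\,ds.
\ee
For $t\geq1$, let $X(t)=2t-D(t)$, with
\[
D(t)=\begin{cases}
\Theta t^\beta+\big(1-\frac\beta2\big)\log t\qquad&\text{if }r<3,\\[3pt]
\Big(1+\sqrt{A+\tfrac14}\Big)\log t&\text{if }r=3.
\end{cases}
\]
Since $u$ need not be monotone, we track both ends of each level set. For $\lambda\in(0,1)$, let
\[
X^-_\lambda(t)=\inf\{x\geq0:u(t,x)\leq\lambda\},\qquad X^+_\lambda(t)=\sup\{x:u(t,x)\geq\lambda\}.
\]

\begin{theorem}\label{t.front}
Suppose that \eqref{e.coercive} holds, and fix $\lambda\in(0,1)$.
\begin{enumerate}[(i)]
\item If $2<r\leq3$, then $X_\lambda^\pm(t)=2t-D(t)+O(1)$ as $t\to\infty$.
\item If $1<r\leq2$, then $X_\lambda^\pm(t)=2t-\Theta t^\beta+O(t^{\beta'})$ for some $\beta'\in(0,\beta)$ depending only on $r$.
\end{enumerate}
\end{theorem}

For instance, if $\phi=\frac12(1+x^2)^{-3/2}$, the front is at $2t-(1+1/\sqrt2)\log t+O(1)$. For the Cauchy kernel $\phi=1/(\pi(1+x^2))$, the delay is asymptotic to $3(t/4)^{1/3}$. The logarithmic term for $2<r<3$ appears to be new even for the local model of \cite{BH}. When $r\leq2$, a formal computation produces further unbounded terms, which we do not determine.

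\subsubsection{The solution behind the front}

\begin{theorem}\label{t.wake}
Suppose that \eqref{e.coercive} holds. If $2<r\leq3$, then
\[
\lim_{\ell\to\infty}\limsup_{t\to\infty}\sup_{0\leq x\leq X(t)-\ell}|u(t,x)-1|=0.
\]
If $1<r\leq2$, then $u(t,x)\to1$ uniformly for $0\leq x\leq X(t)-t^{\beta'}$.
\end{theorem}

The proof uses the entropy $u-1-\log u$, which is classical for Lotka-Volterra systems \cite{Goh}. It was applied to \eqref{e.main} on bounded domains in \cite{Pouchol}, and recently to competition-diffusion fronts in \cite{SX}. The role of $\hat\phi\geq0$ goes back to \cite{BNPR}, and \cite{ABP} contains a convergence result for short-range competition. What we need for Theorem \ref{t.front} is a quantitative estimate that holds up to the front (Proposition \ref{p.L2}).

\subsubsection{General kernels}

\begin{theorem}\label{t.general}
Without assuming \eqref{e.coercive}, for every $\lambda\in(0,1)$,
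\[
\liminf_{t\to\infty}\frac{2t-X_\lambda^+(t)}{D(t)}\geq1.
\]
\end{theorem}

By Theorem \ref{t.front}, this bound is optimal. We do not prove a matching upper bound on the delay without \eqref{e.coercive}, and we do not expect one to hold in general. Indeed, a nonconstant positive periodic steady state $U$ has mean $1+\operatorname{mean}\,(U'/U)^2>1$. A patterned wake should therefore act like a larger value of $A$.

In Section \ref{s.front}, the three theorems are reduced to estimates behind and ahead of the front. These are proved in Sections \ref{s.behind} and \ref{s.ahead}, respectively.

\subsection{Notation}
We write $f\lesssim g$ if $f\leq Cg$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on $\phi$ and $u_0$, but never on $t$ or on the parameters $T$ and $K$ below. We set
\[
a=\frac{r-1}2,\qquad b=1-a,\qquad\gamma=\frac1{1+a},
\]
so that $\beta=b\gamma=2\gamma-1=1-2a\gamma$. We also let
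\[
V(y)=Ay^{-2a},\qquad\Phi(y)=\int_y^\infty\phi\,dx,\qquad\omega(y)=y^b+\log y.
\]
Thus $\Phi(y)=V(y)+O(y^{1/2-r})$ for $y\geq1$, and $D(t)\lesssim\omega(t^\gamma)$. For every $\varsigma>0$,
\be\label{e.omega}
\omega(y)\leq C_\varsigma\,\omega(t^\gamma)+\varsigma y^2/t\qquad\text{for }t,y\geq1.
\ee

Errors are measured with the exponent
\[
\eta=a^2\ \text{ if }r\leq2,\qquad\eta=\min\{\tfrac12,2b\}\ \text{ if }2<r<3,\qquad\eta=\tfrac12\ \text{ if }r=3.
\]
In all cases $\eta\leq\min\{\frac12,a,2a^2\}$, and $\eta\leq2b$ if $r<3$. The number $\eps=\eta-b$ is positive if $r>2$ and negative if $r\leq2$. For $K,t\geq1$, we write
\[
\cR(K,t)=\omega(K)+K^\eta(1+t^{-\eps\gamma}).
\]
Note that $\cR(K,t)\lesssim\cR(K,T)$ for $1\leq t\leq8T$. Finally, $\chi_1$ is a fixed smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\section{The position of the front}\label{s.front}

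\subsection{The moving frames and the heuristic argument}
Let
\[
v(t,z)=e^zu(t,2t+z),\qquad w(t,y)=v(t,y-D(t))=e^{y-D(t)}u(t,X(t)+y).
\]
Then $v_t-v_{zz}+(\phi*u)(t,2t+z)\,v=0$, and
\be\label{e.w}
w_t-w_{yy}+\dot Dw_y+Ww=0,\qquad\text{where }W(t,y)=(\phi*u)(t,X(t)+y).
\ee
The front is at $X(t)$ when $w(t,0)\approx e^{-D(t)}$. In that case $u$ should resemble the indicator function of $\{x<X(t)\}$, so that $W$ is close to $V$. The paths that dominate the heat kernel of $-\partial_y^2+V$ travel to a distance of order $t^\gamma$ and return. When $r<3$, their action is $\Theta t^\beta$, and the fluctuations around them produce the factor $t^{\beta/2-1}$. This explains the choice of $D$.

If our guess for the front is off by $K$, the action changes by about $\int_1^K\sqrt V\lesssim\omega(K)$. This is sublinear in $K$. Hence, although the feedback reverses order, it contracts. The two propositions below make this precise.

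\subsection{The proof of the main theorems from the key estimates}
We begin with two basic facts, which are proved in Section \ref{s.basic}.

\begin{lemma}\label{l.bounds}
We have $u\leq M$ for $t\geq2$, and $u(t,2t+z)\lesssim\min\{1,e^{-z}\}$ for all $t$ and $z$. In addition, $v(t,z)\lesssim e^{-z^2/4t}$ for $z\geq-2t$.
\end{lemma}

\begin{lemma}\label{l.persist}
There are $\delta\in(0,1)$ and $C$ with the following property. If $s,N\geq1$ and $u(s,x_1)\geq e^{-N}$, then $u(t,x)\geq\delta$ whenever $t\geq s+CN+|x-x_1|$.
\end{lemma}

With this $\delta$, we say that $\rP(T,K)$ holds if
\[
u(t,x)\geq\delta\qquad\text{whenever }1\leq t\leq T\text{ and }0\leq x\leq X(t)-K.
\]
This is trivially true when $K>2T$. The next lemma is how we verify it otherwise.

\begin{lemma}\label{l.curve}
Let $N\geq1$. Suppose that, for each $s\in[1,T]$, there is $x_s$ with $|x_s-X(s)|\leq N$ and $u(s,x_s)\geq e^{-N}$. Then $\rP(T,CN)$ holds.
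\end{lemma}

\begin{proof}
Let $t\leq T$ and $0\leq x\leq X(t)-C'N$. If $x\geq X(1)$, choose $s\in[1,t]$ with $X(s)=x$. Since $\dot X\leq2$, we have $t-s\geq C'N/2$. If $x<X(1)$, take $s=1$, and note that $t\geq C'N/2$ and $|x-x_s|\leq N+2$. In both cases Lemma \ref{l.persist} applies when $C'$ is large.
\end{proof}

When $r\leq2$, we fix $\kappa$ with $\max\{\beta,3-2r\}<\kappa<\gamma$. This is possible because $r>1$.

\begin{proposition}\label{p.upper}
If $T,K\geq1$ and $\rP(T,K)$ holds, then
\[
u(t,X(t)+y)\leq e^{C\cR(K,T)-y/2}\qquad\text{for all }t\in[1,T]\text{ and }y\in\R.
\]
\end{proposition}

\begin{proposition}\label{p.lower}
Assume \eqref{e.coercive}. There is $K_0\geq1$ such that the following holds, with $K_*=K_0$ if $r>2$ and $K_*=\max\{K_0,T^\kappa\}$ if $r\leq2$. If $K\geq K_*$ and $\rP(T,K)$ holds, then so does $\rP(T,C\cR(K,T))$.
\end{proposition}

We record that $\cR$ is sublinear: for some $\mu<1$,
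\be\label{e.sublinear}
\cR(K,T)\lesssim K^\mu\qquad\text{for all }K\geq K_*.
\ee
If $r>2$, take $\mu=1/2$. If $r\leq2$, then $K\geq T^\beta$, so that $K^\eta T^{\gamma(b-\eta)}\leq K^{1-\eta(1/b-1)}$.

We also need a Liouville theorem and a rough lower bound. The latter is of the type found in \cite{BHR}.

\begin{proposition}\label{p.liouville}
Assume \eqref{e.coercive}. A solution of the equation in \eqref{e.main} that is defined on $\R\times\R$ and takes values in $[\delta,M]$ is identically $1$.
\end{proposition}

\begin{lemma}\label{l.rough}
There are $z_0>0$ and $C$ such that
\[
\log v(t,z)\geq-C\omega(t^\gamma)-2z^2/t\qquad\text{for }t\geq C\text{ and }z\geq z_0.
\]
Moreover, $u(t,2t+z_0)\geq e^{-C\omega(t^\gamma)}$ for all $t\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t.front} and \ref{t.wake}]
Fix $T\geq1$. By \eqref{e.sublinear}, after increasing $K_0$, Proposition \ref{p.lower} shows that $\rP(T,K)$ implies $\rP(T,K/2)$ for every $K\geq K_*$. Starting from a large $K$ and iterating, we obtain $\rP(T,K_*)$. We apply both propositions once more and evaluate at $t=T$. This gives, for all $t\geq1$,
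\be\label{e.twosided}
\begin{aligned}
&u(t,x)\geq\delta&&\text{for }0\leq x\leq X(t)-Ce(t),\\
&u(t,X(t)+y)\leq e^{Ce(t)-y/2}\quad&&\text{for }y\in\R.
\end{aligned}
\ee
Here $e(t)=1$ if $r>2$. If $r\leq2$, then $e(t)=t^{\beta_1}$, with $\beta_1=\beta-\eta(\gamma-\kappa)$, and we fix $\beta'\in(\beta_1,\beta)$.

Take $t_n\to\infty$ and $x_n\geq0$ with $(X(t_n)-x_n)/e(t_n)\to\infty$. By parabolic estimates, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to an entire solution bounded by $M$. The convolution passes to the limit by dominated convergence. Lemma \ref{l.persist}, applied at $(s,x_1)=(1,0)$, gives $u\geq\delta$ for $|x|\leq t-C$. Together with \eqref{e.twosided}, this shows that the limit is at least $\delta$ everywhere. By Proposition \ref{p.liouville}, $u(t_n,x_n)\to1$. This proves Theorem \ref{t.wake}.

Theorem \ref{t.wake} gives the lower bound on $X^-_\lambda$, and \eqref{e.twosided} gives the upper bound on $X^+_\lambda$. Since $X_\lambda^-\leq X_\lambda^+$ for large $t$, Theorem \ref{t.front} follows.
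\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
By Lemmas \ref{l.rough} and \ref{l.curve}, $\rP(T,K)$ holds with $K=C\omega(T^\gamma)$, and $K\approx D(T)$ for large $T$. Proposition \ref{p.upper} yields $X^+_\lambda(T)\leq X(T)+C_\lambda\cR(K,T)$. The terms $\omega(K)$ and $K^\eta$ are $o(K)$. When $r\leq2$, we also have $K^\eta T^{-\eps\gamma}\approx T^{\beta-\eta(\gamma-\beta)}$. Hence $\cR(K,T)=o(D(T))$ in all cases.
\end{proof}

\subsection{Boundedness and persistence}\label{s.basic}

\begin{proof}[Proof of Lemma \ref{l.bounds}]
The first bound follows the argument of \cite{HR}. Let $\bar u(t,x)$ be the average of $u(t,\cdot)$ over the interval of length $\ell_0$ centered at $x$. On this interval, $\phi*u\geq c_0\bar u(t,x)$. Hence $\bar u_t\leq\bar u_{xx}+\bar u(1-c_0\bar u)$, and so
\[
\bar u\leq\frac1{c_0(1-e^{-t})}\leq\frac2{c_0}\qquad\text{for }t\geq1.
\]
Now $u(t+1)\leq e\cdot e^{\partial_x^2}u(t)$. An upper Riemann sum of $(4\pi)^{-1/2}e^{-x^2/4}$ with mesh $\ell_0$ is at most $1+\pi^{-1/2}$. Therefore $u(t+1)\leq2e(1+\pi^{-1/2})/c_0\leq M$.

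The remaining claims follow from $u\leq e^t\|u_0\|_\infty$, and from $u\leq\|u_0\|_\infty e^{t-x^2/4t}$ for $x\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.persist}]
Since $1-\phi*u$ is bounded, $u(t)\approx e^{\partial_x^2}u(t-1)$ for $t\geq1$. Applying the Cauchy-Schwarz inequality to the heat kernel, we recover the local-in-time Harnack inequality of \cite{BHR}:
\be\label{e.harnack}
u(t,x')\lesssim e^{(x-x')^2/4}\,u(t,x)^{1/2}\qquad\text{for }t\geq1.
\ee
Thus $\phi*u\lesssim e^{\ell^2/4}u^{1/2}+\Phi(\ell)$ for every $\ell>0$. Consequently, there is $\delta_0\in(0,1)$ such that $\phi*u\leq1/4$ wherever $u\leq\delta_0$ and $t\geq1$.

Let $\delta=e^{-\pi/2}\delta_0$, $|c|\leq1$, and $\zeta=x-x_1-c(t-s)$. For $|\zeta|\leq\pi$ and $t\geq s$, define
\[
\underline u=\min\big\{\delta,\ c'e^{-2N+(t-s)/4}\big\}\,e^{-c\zeta/2}\cos(\zeta/2).
\]
Then $\underline u\leq\delta_0$ and $\underline u_t-\underline u_{xx}\leq\frac34\underline u$. By \eqref{e.harnack}, $\underline u\leq u$ at time $s$ if $c'$ is small. On the set $\{u<\underline u\}$ we have $u_t-u_{xx}\geq\frac34u$, so the maximum principle shows that this set is empty. It remains to evaluate at $\zeta=0$, choosing $c=(x-x_1)/(t-s)$.
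\end{proof}

\section{Behind the front}\label{s.behind}

In this section we assume \eqref{e.coercive}. Besides Proposition \ref{p.liouville}, we prove the following estimate. It says that, when $r>3/2$, the entire wake differs from $1$ by a bounded amount in $L^2$.

\begin{proposition}\label{p.L2}
There is $C$ such that, if $K\geq1$, $\rP(T,K)$ holds, and $CK\leq t\leq T$, then
\[
\int_0^{X(t)-K}(u(t,x)-1)^2dx\lesssim\int_0^t(1+s)^{2-2r}ds.
\]
\end{proposition}

Both statements come from one differential inequality.

\begin{lemma}\label{l.energy}
Let $0\leq u\leq M$ solve the equation in \eqref{e.main} on some time interval. Let $\chi(t,x)\in[0,1]$ be smooth and compactly supported in $x$, with $u\geq\delta$ on $\supp\chi$. Set $g=u-1$,
\[
H=\int\chi^2(u-1-\log u)\,dx,\qquad\cC(x)=\int\phi(x-x')\big(\chi(x)-\chi(x')\big)g(x')\,dx'.
\]
Then $H\approx\|\chi g\|_2^2$ and, for some $c>0$,
\[
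\dot H+cH\lesssim\int\big(|\chi_t|+\chi_x^2+|\chi_{xx}|\big)g^2dx+\int_{\supp\chi}\cC^2dx.
\]
\end{lemma}

\begin{proof}
The function $h=u-1-\log u$ satisfies $h\approx g^2$ on $\supp\chi$, and
\[
h_t-h_{xx}=-u_x^2/u^2-g\,\phi*g.
\]
Let $f=\chi g$. We have the identities
\[
\int\chi^2u_x^2=\int f_x^2+\int\chi\chi_{xx}g^2,\qquad\int\chi^2g\,\phi*g=\langle f,\phi*f\rangle+\int f\cC.
\]
It follows that
\[
\dot H+M^{-2}\|f_x\|_2^2+\langle f,\phi*f\rangle\leq C\int\big(|\chi_t|+\chi_x^2+|\chi_{xx}|\big)g^2-\int f\cC.
\]
By \eqref{e.coercive}, the continuous function $M^{-2}k^2+\hat\phi(k)$ has a positive infimum. Hence, by Plancherel's identity, the two quadratic terms on the left control $\|f\|_2^2$. Young's inequality, applied to $\int f\cC$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.L2}]
Let $Y=X-K$. If $C$ is large, then $t/2\geq2$ and $Y\geq2$ on $[t/2,t]$. On this time interval, we use $\chi(s,x)=\chi_1(x)\chi_1(Y(s)-x)$. The first term on the right in Lemma \ref{l.energy} is bounded, since $\dot Y$ is bounded. For $0\leq x\leq Y$,
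\[
|\cC(x)|\lesssim(1+x)^{1-r}+(1+Y-x)^{1-r}.
\]
Thus $\dot H+cH\lesssim\int_0^t(1+s)^{2-2r}ds$ on $[t/2,t]$. Since $H(t/2)\lesssim t$, Gr\"onwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.liouville}]
For $\ell\geq1$, let $Q=\sup_{t,x_0}\int_{|x-x_0|<\ell}g^2dx<\infty$. Take $\chi(x)=\chi_1(2-|x-x_0|/\ell)$. By the Cauchy-Schwarz inequality,
\[
\int\cC^2\leq\int\Xi g^2,\qquad\text{where }\Xi(x)=\int\phi(x-x')\big(\chi(x)-\chi(x')\big)^2dx'.
\]
We have $\Xi\lesssim\int\phi(s)\min\{1,s^2/\ell^2\}ds$ everywhere, and $\Xi(x)\lesssim\ell|x-x_0|^{-r}$ for $|x-x_0|\geq4\ell$. Summing over intervals of length $\ell$, we find that $\dot H+cH\leq o(1)Q$ as $\ell\to\infty$, uniformly in $t$ and $x_0$. Since $H$ is bounded on $\R$, integration from $t=-\infty$ gives $Q\leq o(1)Q$. Hence $Q=0$.
\end{proof}

\section{Ahead of the front}\label{s.ahead}

All the estimates in this section use a single family of barriers, which is constructed in Section \ref{s.technical}. We write $\rho=\rho(t,y)=\min\{y,t^\gamma\}$.

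\begin{lemma}\label{l.barriers}
Fix $C_0\geq1$. For every sufficiently large $C_1$, there is $C$ such that the following holds. Let $K\geq1$ and $t_0=(C_1K)^{1+a}$. There are smooth positive functions $\Gamma^\pm$ on $[t_0,\infty)\times[C_1,\infty)$ satisfying
\be\label{e.size}
-\frac{y^2}{2t}-C\big(\omega(y)+\cR(K,t)\big)\leq\log\Gamma^\pm+D(t)\leq-\frac{y^2}{8t}+C\big(\omega(y)+\cR(K,t)\big).
\ee
Moreover, if $\cL=\partial_t-\partial_y^2+d\,\partial_y+W$, with $|d|\leq C_0\rho^{-2a}$, then:
\begin{enumerate}[(i)]
\item $\cL\Gamma^+\geq0$ wherever $y\geq C_1K$ and $W\geq V-C_0K^\eta\rho^{-2a-\eta}$;
\item for $C_1\leq L\leq K$, we have $\cL\big((1-L/y)\Gamma^-\big)\leq0$ wherever $y\geq L$ and $W\leq V+C_0K^\eta\rho^{-2a-\eta}$.
\end{enumerate}
\end{lemma}

The barriers will be evaluated at a shifted time $t'\leq8t$. Since $\eta\leq2a^2$, we have, for such $t'$,
\be\label{e.shift}
|\dot D(t)|\lesssim\rho(t',y)^{-2a}\qquad\text{and}\qquad t^{1-r}\lesssim\rho(t',y)^{-2a-\eta}.
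\ee
We also use repeatedly that $t_0^\gamma=C_1K$. This gives $D(32t_0)\lesssim\omega(K)$ and $(C_1K)^2/t_0\lesssim\omega(K)$. The comparison principle is applied only to linear equations with bounded coefficients, and to differences that are bounded above.

\subsection{The rough lower bound}

\begin{proof}[Proof of Lemma \ref{l.rough}]
By Lemma \ref{l.bounds},
\[
(\phi*u)(t,2t+z)\lesssim\Phi(z/2)+e^{-z/2}.
\]
Hence the potential in the equation for $v$ is at most $A'z^{-2a}$ for all $z>0$ and some $A'$. We use Lemma \ref{l.barriers} with $A'$ in place of $A$, $d=0$, and $K=L=C_1$, so that $t_0$ is a constant.

Because $\phi*u$ is bounded, $v(4t_0,z)\gtrsim e^{-z^2/16t_0-Cz}$ for $z\geq0$. By \eqref{e.size}, it follows that $v(4t_0,z)\gtrsim\Gamma^-(t_0,z)$ for $z\geq L$. The comparison principle gives
\[
v(t,z)\gtrsim(1-L/z)\Gamma^-(t-3t_0,z)\qquad\text{for }t\geq4t_0,\ z\geq L.
\]
For $t\geq6t_0$ and $z\geq z_0:=2L$, the first claim now follows from \eqref{e.size} and \eqref{e.omega}. The second follows by taking $z=z_0$, and by using the positivity of $u$ for bounded times.
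\end{proof}

\subsection{The upper bound: proof of Proposition \ref{p.upper}}

Here \eqref{e.coercive} is not available. Instead, the equation for $\log u$ shows that the mean of $u$ in the wake is at least $1$, up to a time derivative. That derivative is absorbed by a bounded corrector.

\begin{proof}[Proof of Proposition \ref{p.upper}]
Write $\cR=\cR(K,T)$ and $\ell=C_1K$, with $C_1$ to be chosen. The claim for $y\leq0$ follows from the boundedness of $u$. For $t\leq t_0$, it follows from $u(t,X(t)+y)\lesssim e^{D(t)-y}$. We therefore consider $t_0\leq t\leq T$ and $y\geq0$, and we set $\bar y=y+\ell$. If $C_1$ is large, then $X(t)\geq t$ and $X(t)-\ell\geq2$.

{\bf Step 1: a lower bound on the potential.} The constants in this step do not depend on $C_1$. Define
\[
m(t,y,x)=\chi_1(x)\,\chi_1(X(t)-\ell-x)\,\frac{(r-1)A}{(X(t)+y-x)^{r}},\qquad\psi(t,y)=\int m\log u\,dx.
\]
By $\rP(T,K)$, $\log u$ is bounded on the support of $m$. In $L^1(dx)$, the norm of $m$ is $O(\bar y^{1-r})$, and the norms of $m_t$, $m_x$, $m_{xx}$, $m_y$, and $m_{yy}$ are $O(\bar y^{-r})$. In particular,
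\[
|\psi|\lesssim1\qquad\text{and}\qquad|\psi_y|+|\psi_{yy}|\lesssim\bar y^{-r}.
\]
We also have
\[
\|m-m(\cdot-s)\|_1\lesssim\bar y^{1-r}\min\{1,|s|/\bar y\}\leq\bar y^{-2a-\eta}|s|^\eta.
\]
Since $\eta<r-1$, this gives $\|m-\phi*m\|_1\lesssim\bar y^{-2a-\eta}$. Using \eqref{e.tail}, we obtain
\[
W(t,y)\geq\int mu\,dx-C\bar y^{1/2-r}\geq\int m\,(\phi*u)\,dx-C\bar y^{-2a-\eta}.
\]

Dividing \eqref{e.main} by $u$ shows that $\phi*u\geq1-(\log u)_t+(\log u)_{xx}$. We multiply by $m$ and integrate by parts. Since $\int m\,dx\geq V(\bar y)-C(\bar y^{-r}+t^{1-r})$, we arrive at
\[
W+\psi_t\geq V(\bar y)-C\big(\bar y^{-2a-\eta}+t^{1-r}\big).
\]

By \eqref{e.w}, the function $\tilde w=e^{-\psi}w$ solves $\tilde w_t-\tilde w_{yy}+d\tilde w_y+\tilde W\tilde w=0$, where
\[
d=\dot D-2\psi_y,\qquad\tilde W=W+\psi_t+\dot D\psi_y-\psi_{yy}-\psi_y^2.
\]
In view of \eqref{e.shift}, these coefficients satisfy the hypotheses of Lemma \ref{l.barriers}(i) in the variables $(t+7t_0,\bar y)$, for some $C_0$. We now fix $C_1$. Then $\Gamma^+(t+7t_0,\bar y)$ is a supersolution.

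{\bf Step 2: comparison.} At $t=t_0$, Lemma \ref{l.bounds} gives
\[
\log w(t_0,y)\leq C-\frac{(y-D(t_0))^2}{4t_0}\leq C\omega(K)-\frac{\bar y^2}{8t_0}.
\]
On the other hand, \eqref{e.size} and \eqref{e.omega} give $\log\Gamma^+(8t_0,\bar y)\geq-C\cR-\bar y^2/8t_0$.

At $y=0$, we have $w\lesssim e^{-D(t)}$. Since $D(t+7t_0)\leq D(t)+C\omega(K)$, we also have $\log\Gamma^+(t+7t_0,\ell)\geq-D(t)-C\cR$.

The comparison principle now yields $w(t,y)\leq e^{C\cR}\Gamma^+(t+7t_0,\bar y)$. By \eqref{e.size},
\[
\log u(t,X(t)+y)\leq-y+C\cR+C\omega(y+\ell).
\]
Finally, $\omega(y+\ell)\leq\omega(\ell)+\omega(1+y)$, and $\omega$ is sublinear. The claim follows.
\end{proof}

\subsection{The lower bound: proof of Proposition \ref{p.lower}}

\begin{proof}[Proof of Proposition \ref{p.lower}]
Write $\cR=\cR(K,T)$, and let $L=C_2\cR$ with $C_2$ large. By Proposition \ref{p.upper}, we may arrange that
\be\label{e.decay}
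u(t,X(t)+y)\leq e^{-y/4}\qquad\text{for }y\geq L/2,\ 1\leq t\leq T.
\ee
By \eqref{e.sublinear}, once $C_2$ is fixed, we can choose $K_0$ so that $L\leq K$.

{\bf Step 1: an upper bound on the potential.} The constants in this step do not depend on $C_2$. Let $CK\leq t\leq T$, with $C$ large, and let $y\geq L$. We split the integral
\[
W(t,y)=\int\phi(X(t)+y-x)\,u(t,x)\,dx
\]
into four parts.

The set $\{x<0\}$ contributes $O(t^{1-r})$.

On $[0,X(t)-K]$, Proposition \ref{p.L2} gives $\|u-1\|_2^2\lesssim K$. This is where we use $K\geq T^\kappa$ when $r\leq3/2$. By the Cauchy-Schwarz inequality, this interval contributes at most
\[
\Phi(y+K)+CK^{1/2}(y+K)^{1/2-r}.
\]

On $[X(t)-K,X(t)+y/2]$, the function $u$ is bounded, and its integral is $O(K)$ by \eqref{e.decay}. This interval contributes $O(\min\{y^{1-r},Ky^{-r}\})$.

The remaining half-line contributes at most $e^{-y/8}$, again by \eqref{e.decay}.

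Since $\min\{1,K/y\}^{1/2}\leq(K/y)^\eta$, we conclude that
\[
W(t,y)\leq V(y)+C\big(K^\eta y^{-2a-\eta}+t^{1-r}\big).
\]
Together with \eqref{e.shift}, this determines $C_0$ in Lemma \ref{l.barriers}, and we fix a large $C_1$ accordingly. We then choose $C_2$ so that, in addition, $L\geq C_1$ and $L\geq D(32t_0)+z_0$. The function $(1-L/y)\Gamma^-(t-31t_0,y)$ is a subsolution of \eqref{e.w} for $32t_0\leq t\leq T$ and $y\geq L$. It vanishes at $y=L$.

{\bf Step 2: comparison.} Suppose that $32t_0\leq T$. For $y\geq L$, Lemma \ref{l.rough} gives
\[
\log w(32t_0,y)\geq-C\omega(K)-y^2/16t_0.
\]
By \eqref{e.size} and \eqref{e.omega}, $\log\Gamma^-(t_0,y)\leq C\cR-y^2/16t_0$. Therefore
\[
w(t,y)\geq e^{-C\cR}(1-L/y)\Gamma^-(t-31t_0,y)\qquad\text{for }32t_0\leq t\leq T,\ y\geq L.
\]
Take $y=2L$, and use \eqref{e.size} along with $L^2/t_0\lesssim\omega(K)$. We obtain
\[
u(t,X(t)+2L)\geq e^{-2L-C\cR}\qquad\text{for }32t_0\leq t\leq T.
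\]

For $1\leq t\leq32t_0$, Lemma \ref{l.rough} gives $u(t,2t+z_0)\geq e^{-C\omega(K)}$, and the point $2t+z_0$ lies within $C\omega(K)$ of $X(t)$. Thus Lemma \ref{l.curve} applies with $N=C\cR$, and the proof is complete.
\end{proof}

\subsection{Proof of the technical lemmas}\label{s.technical}

The barriers are perturbations of the following approximate solution of $\Gamma_t=\Gamma_{yy}-V\Gamma$.

\begin{lemma}\label{l.wkb}
There are a smooth positive function $\Gamma$ on $[1,\infty)^2$ and constants $c_1\in(0,1)$ and $y_1\geq1$ such that, with $q=-\Gamma_y/\Gamma$:
\begin{enumerate}[(a)]
\item $|\Gamma_t-\Gamma_{yy}+V\Gamma|\lesssim y^{-2a-\eta}\,\Gamma$;
\item $|q-y/2t|\lesssim y^{-a}$, and $q+1/y\leq-c_1y^{-a}$ when $y_1\leq y\leq c_1t^\gamma$;
\item $|\log\Gamma+D(t)+y^2/4t|\lesssim\omega(y)$.
\end{enumerate}
\end{lemma}

\subsubsection{The construction of the barriers}

\begin{proof}[Proof of Lemma \ref{l.barriers}]
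Let $\xi=y/t^\gamma$. We use the identities $1+\eps=a+\eta$ and $1+\eps\gamma=\gamma(2a+\eta)$. Define
\[
\cE=K^\eta t^{-1-\eps\gamma}\big(\xi^{-2a-\eta}+\xi\big),\qquad\text{so that }\cE\geq K^\eta\rho^{-2a-\eta}.
\]
With constants $C_3$ and $\Lambda$ to be chosen, let
\[
B_0=\frac{y^{-\eps}-C_3t^{-\eps\gamma}}{\eps}+yt^{-\gamma(1+\eps)},\qquad B=\Lambda K^\eta B_0,\qquad\Gamma^\pm=\Gamma e^{\pm B}.
\]
We choose $C_3$ first, then $\Lambda$, and finally $C_1\geq y_1$.

{\bf Step 1: the main term.} Let $J=\partial_tB_0+2q\,\partial_yB_0-\partial_y^2B_0$ and $\tilde q=t^{a\gamma}q$. By Lemma \ref{l.wkb}(b), $|2\tilde q-\xi|\lesssim\xi^{-a}$. A computation gives
\[
t^{1+\eps\gamma}J=\gamma C_3-t^{a\gamma}\Big(2q+\frac{1+\eps}y\Big)\xi^{-1-\eps}+\big(2\tilde q-\gamma(1+\eps)\xi\big).
\]
For $\xi\leq c_1$, the second term is at least $2c_1\xi^{-2a-\eta}$, since $1+\eps\leq2$, and the third is $O(\xi^{-a})$. For $\xi\geq c_1$, the second term is $O(\xi^{-\eps})$, and the third is at least $(1-\gamma(1+\eps))\xi-C$. Now $-\eps<1$ and $\gamma(1+\eps)<1$. Hence, if $C_3$ is large, then $K^\eta J\geq c_2\cE$ for some $c_2>0$.

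{\bf Step 2: the remaining terms.} We have
\be\label{e.L}
\frac{\cL\Gamma^\pm}{\Gamma^\pm}=\frac{\Gamma_t-\Gamma_{yy}+V\Gamma}{\Gamma}-dq+(W-V)\pm\Lambda K^\eta J\pm dB_y-B_y^2.
\ee
The first term is $O(\cE)$ by Lemma \ref{l.wkb}(a). So is the second, because $|dq|\lesssim\rho^{-2a}(y/t+y^{-a})$ and $\eta\leq a$. We fix $\Lambda$ so that $\Lambda c_2\cE$ exceeds the absolute values of these two terms together by at least $(C_0+2)\cE$.

Since $|B_y|\leq\Lambda K^\eta\rho^{-a-\eta}$,
\[
|dB_y|\leq C_0\Lambda\rho^{-a}\cE\qquad\text{and}\qquad B_y^2\leq\Lambda^2(K/\rho)^\eta\cE.
\]
For large $C_1$, the first quantity is at most $\cE$, because $\rho\geq C_1$. The second is at most $\cE$ when $y\geq C_1K$. This proves (i). For $\Gamma^-$, the term $-B_y^2$ in \eqref{e.L} has the favorable sign. Thus $\cL\Gamma^-\leq-\cE\Gamma^-$ wherever $y\geq C_1$ and $W$ satisfies the bound in (ii).

{\bf Step 3: the boundary factor.} We compute
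\[
\cL\big((1-L/y)\Gamma^-\big)=\Big(1-\frac Ly\Big)\cL\Gamma^-+\frac L{y^2}\Big(2q+\frac2y+2B_y+d\Big)\Gamma^-.
\]
Suppose that $y\leq c_1t^\gamma$. Then $B_y\leq0$, and $|d|\leq C_0y^{-2a}\leq c_1y^{-a}$ if $C_1$ is large. By Lemma \ref{l.wkb}(b), the last term is negative.

Suppose that $y\geq c_1t^\gamma$. For large $C_1$, we have $1-L/y\geq1/2$. The last parenthesis is $O(y/t)$, with a constant independent of $C_1$. Since $\cE\geq(K/t^\gamma)^\eta t^{-1}$, the last term is at most
\[
C\,(K/t^\gamma)\,t^{-1}\,\Gamma^-\leq CC_1^{\eta-1}\cE\,\Gamma^-\leq\tfrac12\cE\,\Gamma^-.
\]
This proves (ii).

{\bf Step 4: the size of the barriers.} For either sign of $\eps$,
\[
|B|\lesssim K^\eta+K^\eta t^{-\eps\gamma}(1+\xi^2),
\]
with a constant independent of $C_1$. Moreover,
\[
K^\eta t^{-\eps\gamma}\xi^2=(K/t^\gamma)^\eta\,y^2/t\leq C_1^{-\eta}\,y^2/t.
\]
Hence $|B|\leq C\cR(K,t)+y^2/8t$ when $C_1$ is large, and \eqref{e.size} follows from Lemma \ref{l.wkb}(c).
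\end{proof}

\subsubsection{The approximate solution}

When $r<3$, we use a WKB ansatz. Its phase is a self-similar solution of $S_t+S_y^2=V$, as in \cite{BH}. We parametrize this solution by the travel time of its characteristics, which gives \eqref{e.Theta}. The amplitude is that of Van Vleck \cite{VV}, and it accounts for the logarithmic term in $D$.

\begin{proof}[Proof of Lemma \ref{l.wkb}]
If $r=3$, let $\nu=\frac12+\sqrt{A+\frac14}$, so that $\nu>1$ and $\nu(\nu-1)=A$. Then $\Gamma=y^\nu t^{-\nu-1/2}e^{-y^2/4t}$ is an exact solution, with $q=y/2t-\nu/y$, and all three claims are immediate. From now on, $r<3$. We set $\sigma=r/(r-1)=1+1/(2a)$, and note that $\sigma>3/2$.

{\bf Step 1: an auxiliary function.} For $\theta>0$, let
\[
F(\theta)=\int_0^\infty\big((1-s)^2+2\theta s\big)^{-\sigma}ds.
\]
The substitution $s=1+\sqrt{2\theta}\,s'$ shows that $F(\theta)\sim I(2\theta)^{1/2-\sigma}$ as $\theta\to0$. For $\theta\geq2$, taking the expression in parentheses as the new variable gives
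\[
F(\theta)=\frac12\int_1^\infty\frac{Z^{-\sigma}\,dZ}{\sqrt{(\theta-1)^2+Z-1}}=\frac a\theta+O(\theta^{-2}).
\]
The last equality uses $\int_1^\infty Z^{1/2-\sigma}dZ<\infty$.

Differentiating under the integral sign, we find $\theta^k|F^{(k)}|\leq C_kF$. We also have $-\theta F'\gtrsim F$. To see this, restrict the integral for $F'$ to $|s-1|\leq\sqrt\theta/2$ when $\theta\leq1$, and to $1/(2\theta)\leq s\leq1/\theta$ when $\theta\geq1$.

Thus $F$ has a smooth decreasing inverse $G:(0,\infty)\to(0,\infty)$. As a function of $\log\tau$, $\log G(\tau)$ has bounded derivatives of all positive orders, and its slope is bounded away from zero. Since $\sigma-\frac12=1/(1-\beta)$,
\be\label{e.G}
G(\tau)=\frac a\tau+O(1)\ \text{ for all }\tau>0,\qquad2G(\tau)\sim\Big(\frac I\tau\Big)^{1-\beta}\ \text{ as }\tau\to\infty.
\ee

{\bf Step 2: the phase.} For $t,y>0$, define
\[
\tau=2a\sqrt A\,t\,y^{-1-a},\qquad p(t,y)=\sqrt{V(y)}\,\big(G(\tau)-1\big).
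\]
Equivalently, $p$ is the solution of $\mathcal T(y,p)=t$, where
\[
\mathcal T(y,p)=\frac{A^{1/(2a)}}{2a}\int_p^\infty\big(V(y)-p^2+s^2\big)^{-\sigma}ds.
\]
The vector field $2p\,\partial_y+V'\partial_p$ annihilates $V-p^2$. Applied to $\mathcal T$, it therefore acts only on the lower limit of integration, and the result is $1$. Implicit differentiation then gives
\be\label{e.burgers}
p_t+2pp_y=V'.
\ee

Let $S=\beta^{-1}\big(t(V-p^2)+\gamma yp\big)$. By scaling, $tp_t+\gamma yp_y=-a\gamma p$. Combining this with \eqref{e.burgers}, we find
\[
S_y=p\qquad\text{and}\qquad S_t=V-p^2.
\]
By \eqref{e.G}, $p=y/2t+O(y^{-a})$. As $y\to0$, we have $yp\to0$ and
\[
V-p^2=VG(2-G)\to A^\gamma\Big(\frac I{2at}\Big)^{1-\beta}.
\]
Hence $S(t,0+)=\Theta t^\beta$, and
\be\label{e.S}
S(t,y)=\Theta t^\beta+y^2/4t+O(y^b).
\ee

{\bf Step 3: the amplitude.} Let
\[
\alpha=\sqrt{-p_t}=\Big(\frac{\sqrt V\,\tau|G'(\tau)|}{t}\Big)^{1/2},\qquad\Gamma=\alpha e^{-S}.
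\]
Differentiating \eqref{e.burgers} in $t$ gives $\alpha_t+2p\alpha_y+p_y\alpha=0$. Consequently,
\[
\Gamma_t-\Gamma_{yy}+V\Gamma=-\frac{\alpha_{yy}}\alpha\,\Gamma.
\]
By Step 1, $|\partial_y^k\log\alpha|\lesssim y^{-k}$ for $k=1,2$. This proves (a), because $2a+\eta\leq2$.

It also shows that $q=p+O(1/y)$. We have $G(\tau)\leq1/2$ when $y/t^\gamma$ is small, and $1/y=o(y^{-a})$ as $y\to\infty$. This proves (b).

Finally, $\alpha^2\approx\sqrt V\,G(\tau)/t$. Hence $\alpha^2\approx y^at^{\beta-2}$ for $y\leq t^\gamma$, and $\alpha^2\approx y/t^2$ for $y\geq t^\gamma$. In both cases, for $t,y\geq1$,
\[
\log\alpha=-\big(1-\tfrac\beta2\big)\log t+O(1+\log y).
\]
Together with \eqref{e.S}, this proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} L. Addario-Berry, J. Berestycki, and S. Penington, Branching Brownian motion with decay of mass and the nonlocal Fisher-KPP equation, {\em Comm. Pure Appl. Math.} 72 (2019).

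\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, and L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, {\em Nonlinearity} 22 (2009).

\bibitem{BH} E. Bouin and C. Henderson, The Bramson delay in a Fisher-KPP equation with log-singular nonlinearity, {\em Nonlinear Anal.} 213 (2021).

\bibitem{BHRtoads} E. Bouin, C. Henderson, and L. Ryzhik, The Bramson logarithmic delay in the cane toads equations, {\em Quart. Appl. Math.} 75 (2017).

\bibitem{BHR} E. Bouin, C. Henderson, and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, {\em Mem. Amer. Math. Soc.} 44 (1983).

\bibitem{Goh} B. S. Goh, Global stability in many-species systems, {\em Amer. Natur.} 111 (1977).

\bibitem{GH} Y. Gu and C. Henderson, Long-time behavior for a nonlocal model from directed polymers, arXiv:2010.13874.

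\bibitem{HR} F. Hamel and L. Ryzhik, On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds, {\em Nonlinearity} 27 (2014).

\bibitem{Penington} S. Penington, The spreading speed of solutions of the non-local Fisher-KPP equation, {\em J. Funct. Anal.} 275 (2018).

\bibitem{Pouchol} C. Pouchol, On the stability of the state 1 in the non-local Fisher-KPP equation in bounded domains, {\em C. R. Math. Acad. Sci. Paris} 356 (2018).

\bibitem{SX} H. Shu and D. Xiao, Fastest-species selection in critical multispecies competition-diffusion systems via an entropy approach, arXiv:2608.24253.

\bibitem{VV} J. H. Van Vleck, The correspondence principle in the statistical interpretation of quantum mechanics, {\em Proc. Natl. Acad. Sci. USA} 14 (1928).

\end{thebibliography}

\end{document}
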